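\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\idea}[2]{\begin{center}\fbox{\parbox{0.9\linewidth}{\centering\textbf{Idea #1.} #2}}\end{center}}

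\title{Optimal Sampling Rates for\\ Fourier Neural Operator Approximation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many input--output pairs are needed to learn a nonlinear operator that Fourier neural operators (FNOs) of size $m$ approximate with error $m^{-\alpha}$. For exact data, the optimal convergence exponent in the Bochner $L^2$ norm was known only to lie between $\alpha/(2\alpha+16)$ and $1/2$. For ReLU networks and nondegenerate input distributions, we prove that the optimal exponent in $L^p$ is $\min\{\alpha/6,1/p\}$, for all $\alpha>0$ and $1\le p<\infty$. Independent samples attain it, and adaptive queries cannot improve it. We also find the $L^2$ minimax rate as a function of the noise level. The upper bound controls each magnitude of error with a network class of a different size. The lower bound uses spatial averaging to build an FNO of size $m$ that memorizes of order $m^6$ bits.
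\end{abstract}

\section{Introduction}

Neural operators are trained to reproduce maps between function spaces, such as the solution map of a partial differential equation, from examples \cite{Li,Kovachki23}. Approximation theory says how large a network must be to represent a given map \cite{KLMishra}. It does not say how many examples are needed to find that network. When each example requires a simulation or an experiment, this number is often the main cost. The data take the form
\begin{equation}\label{eq:model}
Y_i=G(u_i)+\sigma\xi_i,\qquad 1\le i\le n,
\end{equation}
where $G$ is the unknown operator, the $u_i$ are input functions, and $\sigma\ge0$ is the noise level.

This paper concerns the operators for which the Fourier neural operator (FNO) is an efficient model. Let $\Sigma_m$ be the set of FNOs whose depth, channel width and number of Fourier modes are of order at most $m$, and whose parameters are bounded by $e^m$. Following Kovachki, Lanthaler and Mhaskar \cite{KLM}, we consider the class
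\[
\mcA^\alpha:=\Big\{G:\ \|G\|_\infty\le1,\ \ \inf_{\Psi\in\Sigma_m}\|G-\Psi\|_\infty\le m^{-\alpha}\ \text{ for all }m\ge1\Big\}.
\]
They showed that $n$ exact samples determine $G\in\mcA^\alpha$ up to an $L^2$ error of order $n^{-\alpha/(2\alpha+16)}$. Grohs, Lanthaler and Trautner \cite{GLT} then proved that the $L^p$ convergence exponent on neural operator approximation classes cannot exceed $1/p$, however large $\alpha$ is. The two bounds, which are reviewed in \cite{BFN}, do not meet for any $\alpha$. In particular, they leave open whether the Monte Carlo rate $n^{-1/2}$ is ever attained.

Our first main result, Theorem~\ref{thm:exact}, closes this gap. For exact data, the minimax error in $L^p$ satisfies
\[
\Risk_{n,p}(0)\ \asymp_{\log}\ n^{-\min\{\alpha/6,\ 1/p\}},\qquad \alpha>0,\quad 1\le p<\infty .
\]
The $L^2$ exponent therefore equals $1/2$ exactly when $\alpha\ge3$. The term $1/p$ comes from a large feature of $G$ that all the samples miss. The term $\alpha/6$ comes from small features that are too numerous to be read. The bounds match up to constants when $\alpha<6/p$. For $\alpha\ge6/p$ they differ by a power of $\log n$, which we do not determine.

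Our second main result, Theorem~\ref{thm:noisy}, treats Gaussian noise. Uniformly in $0<\sigma\le\sqrt n$,
\[
\Risk_{n,2}(\sigma)\ \asymp_{\log}\ n^{-\min\{\alpha/6,\ 1/2\}}+\big(\sigma^2/n\big)^{\frac{\alpha}{2\alpha+6}} .
\]

The upper bounds hold for independent inputs drawn from any distribution. The estimator fits the data with an operator that is well approximated at every network size at once. This requirement matters: by Proposition~\ref{prop:erm}, empirical risk minimization over a single class $\Sigma_m$ cannot guarantee an exponent above $\alpha/(2\alpha+6)$, even for exact data. The lower bounds hold for adaptive and randomized algorithms. They rest on Proposition~\ref{prop:memory}, which shows that an FNO of size $m$, with its $O(m^4)$ parameters, can store and retrieve of order $m^6$ bits.

After a discussion of earlier work and notation, Section~\ref{sec:main} states the results and Section~\ref{sec:ideas} explains the three ideas behind them. Section~\ref{sec:rate} proves the minimax bounds. Section~\ref{sec:memory} constructs the memorizing network and applies it to empirical risk minimization. Two lemmas are proved in Appendix~\ref{app:aux}.

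\subsection{Related work}

The sample complexity of operator learning depends strongly on the class of targets; see \cite{BFN} for a survey. Lipschitz and finitely differentiable operators admit no algebraic rate \cite{KLM,AMP}, whereas holomorphic maps can be learned at arbitrarily high algebraic rates \cite{ADM}. Approximation classes lie between these extremes. For finite-dimensional networks they were developed in \cite{GKNV}, and Grohs and Voigtlaender \cite{GV} showed that their sampling rates can be far below their approximation rates.

The closest works are \cite{KLM} and \cite{GLT}. From \cite{KLM} we take the class $\mcA^\alpha$ and the method of bounding the entropy of $\Sigma_m$ through its Lipschitz dependence on the parameters. The obstruction $1/p$, and the idea of proving it with one hidden bump, are due to \cite{GV,GLT}; we include a short proof for our setting. Our contributions are the matching upper bound, the second obstruction $\alpha/6$, and the sharp dependence on the noise level.

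Several of our tools come from learning theory. Bounding the probability that an interpolant errs by more than a fixed amount, using covering numbers at that scale, is classical \cite{AB}. So is the use of level sets for one-sided comparisons of empirical and population norms \cite{Mendelson}. For a fixed noise level, the relation between entropy and minimax risk is well understood \cite{YB}. Reading many bits from one real weight is the bit extraction technique of \cite{BMM,BHLM}. We combine it with a Cantor set encoding, as in \cite{SS}, and with iterated tent maps, as in \cite{Telgarsky}. By \cite{BHLM}, a feedforward ReLU network with $O(m^4)$ weights and depth $m$ has pseudo-dimension $O(m^5\log m)$. To reach $m^6$, our construction must therefore exploit integration over the spatial variable.

\subsection{Notation}

Let $\T^d=(\R/\Z)^d$ and let $H$ be the real space $L^2(\T^d)$. We write $\widehat u(k)$ for Fourier coefficients, $*$ for convolution, $\int v$ for the integral over $\T^d$, and $\mathbf 1\in H$ for the constant function. Fix a compact set $\mcU\subset H$ and a Borel probability measure $\mu$ on $\mcU$. For $G:\mcU\to H$, set
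\[
\|G\|_\infty:=\sup_{u\in\mcU}\|G(u)\|_H,\qquad \|G\|_p:=\Big(\int_\mcU\|G(u)\|_H^p\,d\mu(u)\Big)^{1/p}.
\]
An $\eps$-net of a class is a subset that contains a point within $\|\cdot\|_\infty$-distance $\eps$ of each member. We put $[M]:=\{1,\dots,M\}$ and
\[
\rho(z):=\max\{z,0\},\qquad \chi(z):=\rho(z)-\rho(z-1)=\min\{\rho(z),1\}.
\]
The constants in $\lesssim$, $\gtrsim$ and $\asymp$, and those named $C$, may depend on $d,\alpha,p,\mcU$ and $\mu$. They never depend on $n$, $m$ or $\sigma$. The symbol $\asymp_{\log}$ also allows powers of $\log n$.

\section{Main results}\label{sec:main}

An FNO of depth $L\ge1$, width $w\ge1$ and cutoff $\kappa\ge1$ is a map $\Psi:H\to H$ given by
\begin{equation}\label{eq:fno}
v_0=Pu,\qquad v_\ell=\rho\big(W_\ell v_{\ell-1}+K_\ell*v_{\ell-1}+b_\ell\big)\quad(1\le\ell\le L),\qquad \Psi(u)=Qv_L .
\end{equation}
Here $P\in\R^{w\times1}$, $W_\ell\in\R^{w\times w}$ and $Q\in\R^{1\times w}$ act pointwise, and $\rho$ acts on each component. The kernels $K_\ell:\T^d\to\R^{w\times w}$ and biases $b_\ell:\T^d\to\R^w$ are trigonometric polynomials with frequencies $|k|_\infty\le\kappa$. The \emph{parameters} are the entries of $P$, $Q$, $W_\ell$, $\widehat K_\ell(k)$ and $\widehat b_\ell(k)$.

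\begin{definition}[Approximation class]\label{def:class}
For an integer $m\ge1$, let $\Sigma_m$ consist of the FNOs with $\max\{L,w,\kappa^d\}\le m$ whose parameters have modulus at most $e^m$. For $\alpha>0$, let $\mcA^\alpha$ consist of the continuous maps $G:\mcU\to H$ such that $\|G\|_\infty\le1$ and $\inf_{\Psi\in\Sigma_m}\|G-\Psi\|_\infty\le m^{-\alpha}$ for every $m$.
\end{definition}

In \eqref{eq:model}, the $\xi_i$ are independent Gaussian white noises on $H$. That is, in a fixed orthonormal basis, each coordinate of $G(u_i)$ is observed with an independent centered Gaussian error of variance $\sigma^2$. An \emph{algorithm} draws a random seed, chooses each $u_i\in\mcU$ as a measurable function of the seed and of $Y_1,\dots,Y_{i-1}$, and returns a measurable estimate $\widehat G\in L^p(\mu;H)$. The minimax risk is
\[
\Risk_{n,p}(\sigma):=\inf_{\text{algorithms}}\ \sup_{G\in\mcA^\alpha}\ \E\,\|\widehat G-G\|_p .
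\]
A lower bound requires some condition on $\mu$, since one exact sample suffices when $\mu$ is a point mass. We ask only that one Fourier amplitude of the input be spread over an interval.

\begin{assumption}[Nondegenerate inputs]\label{ass:mu}
There are $k_0\in\Z^d$, $0\le a_0<a_1$ and $c_0>0$ such that, for every Borel set $E\subset[a_0,a_1]$,
\[
\mu\{u:|\widehat u(k_0)|\in E\}\ \ge\ c_0\,\frac{|E|}{a_1-a_0}.
\]
\end{assumption}

For $n\ge2$, define
\begin{equation}\label{eq:rate}
r_p(n):=\begin{cases}
n^{-\alpha/6},&\alpha<6/p,\\
(n^{-1}\log n)^{1/p},&\alpha=6/p,\\
n^{-1/p},&\alpha>6/p.
\end{cases}
\end{equation}

\begin{theorem}[Exact data]\label{thm:exact}
Let $\alpha>0$, $1\le p<\infty$ and $n\ge2$. Under Assumption~\ref{ass:mu},
\[
n^{-\alpha/6}+n^{-1/p}(\log n)^{-\alpha}\ \lesssim\ \Risk_{n,p}(0)\ \lesssim\ r_p(n).
\]
In particular, the optimal convergence exponent is $\min\{\alpha/6,1/p\}$.
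\end{theorem}

\begin{theorem}[Noisy data]\label{thm:noisy}
Let $\alpha>0$, $n\ge2$ and $0<\sigma\le\sqrt n$. Under Assumption~\ref{ass:mu},
\[
n^{-\alpha/6}+n^{-1/2}(\log n)^{-\alpha}+\Big(\frac{\sigma^2}{n}\Big)^{\frac{\alpha}{2\alpha+6}}
\ \lesssim\ \Risk_{n,2}(\sigma)\ \lesssim\
r_2(n)+\Big(\frac{\sigma^2}{n}\Big)^{\frac{\alpha}{2\alpha+6}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:noisy}]
The upper bounds are Proposition~\ref{prop:upper}, which does not use Assumption~\ref{ass:mu}. An algorithm with exact data can add the noise itself, so $\Risk_{n,2}(\sigma)\ge\Risk_{n,2}(0)$. Both lower bounds now follow from Proposition~\ref{prop:lower}.
\end{proof}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|}
\hline
\textbf{Result} & \textbf{Exponent of $1/n$}\\ \hline
Rate achieved in \cite{KLM} & $\alpha/(2\alpha+16)$\\ \hline
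Limit for empirical risk minimization over one $\Sigma_m$ (Proposition~\ref{prop:erm}) & $\alpha/(2\alpha+6)$\\ \hline
Optimal rate (Theorem~\ref{thm:exact}) & $\min\{\alpha/6,1/2\}$\\ \hline
Limit for all algorithms from \cite{GLT} & $1/2$\\ \hline
\end{tabular}
\caption{Convergence exponents in $L^2$ for exact data.}
\label{tab:rates}
\end{table}

Table~\ref{tab:rates} compares these exponents with the earlier ones. The following remarks describe the scope of the theorems.

\begin{remark}[Sampling widths]
The problem is often phrased in terms of sampling widths, where the $n$ inputs are fixed in advance and the error is the worst case over $G$. Theorem~\ref{thm:exact} holds for these widths too. The lower bound covers deterministic algorithms. The proof of the upper bound works for all $G\in\mcA^\alpha$ simultaneously on the event $\{\zeta\le1\}$ of Lemma~\ref{lem:disc}, which has positive probability.
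\end{remark}

\begin{remark}[Input distributions]
Assumption~\ref{ass:mu} holds for the usual random series with independent uniform coefficients. More generally, let $u=Z\psi+u'$, where $0\ne\psi\in H$, the real variable $Z$ is independent of $u'$, and $Z$ has a density bounded below on an interval $I$. Choose $k_0$ with $\widehat\psi(k_0)\ne0$, and let $z_0$ lie in the support of the law of $\widehat{u'}(k_0)$. The maps $s\mapsto|s\widehat\psi(k_0)+z|$ on $I$ are nonconstant and have Lipschitz constant at most $|\widehat\psi(k_0)|$. For all $z$ near $z_0$, their ranges contain a common interval $[a_0,a_1]$. The preimage of $E\subset[a_0,a_1]$ then has measure at least $|E|/|\widehat\psi(k_0)|$, which gives the assumption.
\end{remark}

\begin{remark}[Other activations and architectures]
The number $6$ belongs to the size convention of Definition~\ref{def:class}, and we prove that it is sharp only for ReLU. The rest of the picture is more general.

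The upper bound uses only entropy. For any architecture whose size-$m$ class has $\eps$-entropy $O(m^\nu\log(2m/\eps))$, Lemma~\ref{lem:disc} applies with every $\gamma<\alpha/\nu$. It gives the rate $n^{-1/p}$ as soon as $\alpha>\nu/p$.

Next let $\rho$ be replaced in \eqref{eq:fno} by a Lipschitz function $\widetilde\rho$ with $\sup|\widetilde\rho-\rho|<\infty$, such as GELU or softplus. The proof of Lemma~\ref{lem:entropy} applies after enlarging $\Lambda$ there by a factor $C\sqrt m$. The bump network in Proposition~\ref{prop:memory}(i) has bounded depth and width, and parameters $O(N)$. Replacing each $\rho(z)$ in it by $\widetilde\rho(\lambda z)/\lambda$ changes its output by at most $N^C/\lambda$. With $\lambda=e^{m/2}$, this yields a $\widetilde\rho$-network of size $m$ with error at most $e^{-m/4}$, for every $m\ge C\log N$. The hidden bump argument then applies as before. So the exponent is again $1/p$ for all $\alpha\ge6/p$.
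\end{remark}

\section{Main ideas}\label{sec:ideas}

This section is informal. We first explain where the rate \eqref{eq:rate} comes from, then identify the targets that are hardest to learn, and finally describe how an FNO can represent them.

\subsection{One network size for each magnitude of error}

An FNO of size $m$ has about $m^4$ parameters. A perturbation of one parameter can be amplified by about $e^m$ in each of $m$ layers, so each parameter must be specified to about $m^2$ bits. The entropy of $\Sigma_m$ is thus at most of order $m^6$.

Suppose that $G$ and $G'$ belong to $\mcA^\alpha$ and agree on $n$ random inputs. To locate the set where they differ by more than a multiple of $m^{-\alpha}$, it is enough to replace both by networks of size $m$. There are about $\exp(m^6)$ such sets. One of them that contains no sample has measure at most of order $m^6/n$. Summing over dyadic sizes gives
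\begin{equation}\label{eq:heuristic}
\|G-G'\|_p^p\ \lesssim\ \sum_{\text{dyadic }m\le n^{1/6}}m^{-\alpha p}\,\frac{m^6}{n}\ \asymp\ r_p(n)^p .
\end{equation}
If only one size $m$ is used, the error may be of order one on the whole exceptional set. The bound is then $m^{-\alpha p}+m^6/n$, which is polynomially worse.

\idea{I}{Large errors are already visible to small networks, so they are confined to sets of very small measure.}

\subsection{Two obstructions}

The sum \eqref{eq:heuristic} is geometric, so up to a logarithm it equals its first or its last term. The first term describes a single tall bump on a set of measure $1/n$, which a learner is unlikely to find. The last term describes more than $n$ bumps of height $n^{-\alpha/6}$, each switched on or off independently. Their locations are known, but a query reveals the state of only one. Adaptivity helps in neither case.

\idea{II}{The rate is set either by one hidden bump or by more independent bits than there are queries.}

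\subsection{Averaging as table look-up}

The second obstruction requires an FNO that uses all of its entropy. Its $m^4$ Fourier multipliers can hold $m^2$ bits each, but the network must also retrieve any one of these bits within $m$ layers. Peeling off one digit per layer would take depth $m^2$.

The spatial variable removes this bottleneck. With $m$ layers, applied once, the network computes the first $m$ digits of \emph{every} number in $[0,1]$, a different number at each point $x$. To read $m$ digits of a stored number, it then places a narrow spike where that number occurs in the table and integrates. This takes a bounded number of layers, and $m$ repetitions read all $m^2$ digits.

\idea{III}{A table stored along the spatial variable lets an FNO decode $m$ bits in a bounded number of layers.}

\section{Minimax rate}\label{sec:rate}

\subsection{Minimax upper bound}

For $0\le\sigma\le\sqrt n$, set
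\[
\eps_*:=\max\Big\{n^{-\alpha/6},\ (\sigma^2/n)^{\frac{\alpha}{2\alpha+6}}\Big\}\le1 .
\]
The estimator searches a finite net of $\mcA^\alpha$. It is a statistical construction, and we make no claim about its computational cost.

\medskip
\noindent\rule{\linewidth}{0.8pt}\\
\textbf{Algorithm: Construction of the estimator $\widehat\Psi$}\\[-0.6em]
\rule{\linewidth}{0.4pt}

\noindent\textbf{Input:} Data \eqref{eq:model}, with $u_1,\dots,u_n$ drawn independently from $\mu$.

\smallskip
\noindent\textbf{Step 1.} Fix an $\eps_*$-net $\mcN\subset\mcA^\alpha$ with $\log|\mcN|\lesssim\eps_*^{-6/\alpha}$, as provided by Lemma~\ref{lem:entropy}.

\smallskip
\noindent\textbf{Step 2.} Let $\widehat G$ be the first minimizer over $G'\in\mcN$ of
\[
\max_{i\le n}\|G'(u_i)-Y_i\|_H\quad\text{if }\sigma=0,\qquad
\sum_{i\le n}\Big(\|G'(u_i)\|_H^2-2\langle Y_i,G'(u_i)\rangle\Big)\quad\text{if }\sigma>0 .
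\]

\noindent\textbf{Step 3.} Return an FNO $\widehat\Psi$ of size $\lceil\eps_*^{-1/\alpha}\rceil\le\lceil n^{1/6}\rceil$ with $\|\widehat\Psi-\widehat G\|_\infty\le2\eps_*$.\\[-0.5em]
\rule{\linewidth}{0.8pt}

\begin{proposition}[Minimax upper bound]\label{prop:upper}
Let $\mu$ be any Borel probability measure on $\mcU$, let $n\ge2$, and let $G\in\mcA^\alpha$. If $\sigma=0$, then $\E\|\widehat\Psi-G\|_p\lesssim r_p(n)$ for every $1\le p<\infty$. If $0<\sigma\le\sqrt n$, then
\[
\E\|\widehat\Psi-G\|_2\ \lesssim\ r_2(n)+(\sigma^2/n)^{\frac{\alpha}{2\alpha+6}} .
\]
\end{proposition}

\begin{proof}
Write $\|F\|_{n,p}^p:=n^{-1}\sum_i\|F(u_i)\|_H^p$. By Lemma~\ref{lem:entropy}, we may apply Lemma~\ref{lem:disc} to $\mcA^\alpha$ with $\gamma=\alpha/6$. Since $\widehat G\in\mcA^\alpha$ and $\E\zeta\le1$, summing the geometric series there gives
\begin{equation}\label{eq:transfer}
\E\|\widehat G-G\|_p^p\ \lesssim\ \E\|\widehat G-G\|_{n,p}^p+r_p(n)^p .
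\end{equation}
Choose $G_0\in\mcN$ with $\|G_0-G\|_\infty\le\eps_*$. If $\sigma=0$, comparing $\widehat G$ with $G_0$ in Step~2 gives $\|\widehat G-G\|_{n,p}\le\eps_*=n^{-\alpha/6}\lesssim r_p(n)$. The first claim follows from \eqref{eq:transfer}, Jensen's inequality and Step~3.

Let $\sigma>0$ and condition on the inputs. Define
\[
\Xi:=\max_{G'\in\mcN}\frac{\big|\sum_i\langle\xi_i,G'(u_i)-G_0(u_i)\rangle\big|}{\sqrt n\,\|G'-G_0\|_{n,2}},
\]
with $0/0:=0$. Each nonzero ratio is the modulus of a standard Gaussian variable $g$, and $\E e^{g^2/4}=\sqrt2$. Hence $\E\,\Xi^2\le4\log(\sqrt2\,|\mcN|)\lesssim\eps_*^{-6/\alpha}$. Put $\Delta:=\|\widehat G-G\|_{n,2}$. Comparing $\widehat G$ with $G_0$ gives
\[
\Delta^2\le\eps_*^2+\frac{2\sigma\Xi}{\sqrt n}(\Delta+\eps_*),\qquad\text{so}\qquad
\Delta^2\le4\eps_*^2+\frac{6\sigma^2\Xi^2}{n}.
\]
Since $\sigma^2/n\le\eps_*^{2+6/\alpha}$, we obtain $\E\Delta^2\lesssim\eps_*^2$. We conclude as before from \eqref{eq:transfer} with $p=2$.
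\end{proof}

The two lemmas used above are proved in Appendices~\ref{app:entropy} and~\ref{app:disc}.

\begin{lemma}[Entropy]\label{lem:entropy}
Let $0<\eps\le1$. The class $\Sigma_m$ has an $\eps$-net of log-cardinality at most $Cm^4(m^2+\log(1/\eps))$. The class $\mcA^\alpha$ has an $\eps$-net of log-cardinality at most $C\eps^{-6/\alpha}$.
\end{lemma}

\begin{lemma}[One-sided discretization]\label{lem:disc}
Let $\mcF$ be a class of continuous maps $G:\mcU\to H$ with $\|G\|_\infty\le1$. Suppose that for some $C_1,\gamma>0$ and all $0<\eps\le1$, it has an $\eps$-net of log-cardinality at most $C_1\eps^{-1/\gamma}$. Let $u_1,\dots,u_n$ be drawn independently from $\mu$. There is a random variable $\zeta\ge0$ with $\mathbb P(\zeta>x)\le e^{-x}$ for $x\ge0$ such that, for all $G,G'\in\mcF$ and $1\le p<\infty$,
\[
\|G-G'\|_p^p\ \le\ C\bigg(\frac1n\sum_{i=1}^n\|G(u_i)-G'(u_i)\|_H^p+\frac{1+\zeta}{n}\sum_{0\le j\le\log_2n}2^{j(1-\gamma p)}\bigg).
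\]
The constant $C$ depends only on $C_1$, $\gamma$ and $p$.
\end{lemma}

\subsection{Minimax lower bound}

\begin{proposition}[Minimax lower bound]\label{prop:lower}
Under Assumption~\ref{ass:mu}, for $n\ge2$, $1\le p<\infty$ and $0<\sigma\le\sqrt n$,
\[
\Risk_{n,p}(0)\gtrsim n^{-1/p}(\log n)^{-\alpha}+n^{-\alpha/6},\qquad
\Risk_{n,2}(\sigma)\gtrsim(\sigma^2/n)^{\frac{\alpha}{2\alpha+6}} .
\]
\end{proposition}

All the hard targets depend on the input through the single number
\[
t(u):=\chi\Big(\frac{|\widehat u(k_0)|-a_0}{a_1-a_0}\Big)\in[0,1].
\]
For integers $N\ge2$ and $0\le j<N$, define the bump
\begin{equation}\label{eq:bump}
\varphi_{N,j}(u):=\rho\big(1-4\,|Nt(u)-j-\tfrac12|\big)\,\mathbf 1 .
\end{equation}
It vanishes unless $t(u)$ lies in the middle half of the cell $[j/N,(j+1)/N]$. For fixed $N$, the bumps therefore have disjoint supports, and $\|\varphi_{N,j}\|_\infty\le1$. Each has height at least $1/2$ on a $t$-interval of length $1/(4N)$. Assumption~\ref{ass:mu} thus gives
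\begin{equation}\label{eq:mass}
\|\varphi_{N,j}\|_p^p\ \ge\ \frac{c_0}{2^{p+2}N}.
\end{equation}

\begin{lemma}[Scaling]\label{lem:scale}
If $\Psi\in\Sigma_m$, $\|\Psi\|_\infty\le1$ and $|\tau|\le m^{-\alpha}$, then $\tau\Psi\in\mcA^\alpha$.
\end{lemma}

\begin{proof}
Rescaling $Q$ shows that $\tau\Psi\in\Sigma_{m'}$ for every $m'\ge m$. For $m'<m$, the zero network approximates $\tau\Psi$ within $|\tau|\le(m')^{-\alpha}$.
\end{proof}

Let $M\ge2$ be a power of two, and let $C_*$ be the constant of Proposition~\ref{prop:memory}. Part (ii) of that proposition and Lemma~\ref{lem:scale} show that
\begin{equation}\label{eq:cube}
G_\omega:=\tau\sum_{j=0}^{N-1}\omega_j\varphi_{N,j}\in\mcA^\alpha\quad\text{for all }\omega\in\{0,1\}^N,
\qquad\text{where }N=M^6,\ \ \tau=(C_*M)^{-\alpha}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In each case we bound the error averaged over a finite family of targets. In Cases~1 and~2 the bound holds for every value of the seed, so we may assume that the algorithm is deterministic.

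\paragraph{Case 1: one hidden bump.}
Take $N=2n$. By Proposition~\ref{prop:memory}(i) and Lemma~\ref{lem:scale}, the $2N$ maps $\pm\tau\varphi_{N,j}$ lie in $\mcA^\alpha$ for some $\tau\gtrsim(\log n)^{-\alpha}$. Run the algorithm on the target $0$. At least $N/2$ of the bumps vanish at all its queries. For each such $j$, the two targets $\pm\tau\varphi_{N,j}$ lead to the same queries, answers and output. The two errors therefore add up to at least $2\tau\|\varphi_{N,j}\|_p$. By \eqref{eq:mass}, the average error over the family is $\gtrsim\tau n^{-1/p}$.

\paragraph{Case 2: more bits than queries.}
Use \eqref{eq:cube} with the smallest $M$ for which $N\ge2n$, so that $\tau\gtrsim n^{-\alpha/6}$. Let $U(\omega)$ be the set of indices $j$ such that $\varphi_{N,j}$ vanishes at all the queries made on the target $G_\omega$. Then $|U(\omega)|\ge N/2$. Obtain $\omega'$ from $\omega$ by flipping the bits in $U(\omega)$.

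By induction on the query number, $G_\omega$ and $G_{\omega'}$ lead to the same queries, answers and output. Hence $U(\omega')=U(\omega)$, and $\omega\mapsto\omega'$ is an involution. The two errors add up to at least
\[
\|G_\omega-G_{\omega'}\|_p\ \ge\ \tau\big(c_0/2^{p+3}\big)^{1/p}.
\]
The average error over $\omega$ is therefore $\gtrsim n^{-\alpha/6}$.

\paragraph{Case 3: noise.}
We use Assouad's method \cite[Section~2.7.2]{Tsybakov}, taking care of adaptive queries. Use \eqref{eq:cube} with the smallest $M$ for which $M^{2\alpha+6}\ge n/\sigma^2$. Then $\tau\gtrsim(\sigma^2/n)^{\alpha/(2\alpha+6)}$ and $n\tau^2\le\sigma^2N$.

Let $P_\omega$ be the law of the seed and the observations under $G_\omega$, and let $\omega^j$ be $\omega$ with bit $j$ flipped. The chain rule for the Kullback--Leibler divergence and the disjointness of the supports give
\[
\sum_j\mathrm{KL}(P_\omega\|P_{\omega^j})
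=\frac{\tau^2}{2\sigma^2}\,\E_\omega\sum_{i=1}^n\sum_j\|\varphi_{N,j}(u_i)\|_H^2
\le\frac{n\tau^2}{2\sigma^2}\le\frac N2 .
\]
By the inequalities of Pinsker and Jensen, $N^{-1}\sum_j\mathrm{TV}(P_\omega,P_{\omega^j})\le1/2$.

Set $\widehat\omega_j=1$ if $\langle\widehat G,\varphi_{N,j}\rangle_{L^2(\mu;H)}>\tau\|\varphi_{N,j}\|_2^2/2$, and $\widehat\omega_j=0$ otherwise. Let $F\in[0,1]$ be the fraction of indices with $\widehat\omega_j\ne\omega_j$. We have
\[
P_\omega(\widehat\omega_j\ne\omega_j)+P_{\omega^j}(\widehat\omega_j=\omega_j)\ \ge\ 1-\mathrm{TV}(P_\omega,P_{\omega^j}),
\]
so the average of $\E_\omega F$ over $\omega$ is at least $1/4$. The bumps are orthogonal in $L^2(\mu;H)$. Bessel's inequality and \eqref{eq:mass} thus give
\[
\|\widehat G-G_\omega\|_2\ \ge\ \frac{\tau\sqrt{c_0F}}{8}\ \ge\ \frac{\tau\sqrt{c_0}}{8}\,F .
\]
The average risk is at least $\tau\sqrt{c_0}/32$, which completes the proof.
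\end{proof}

\section{Memory capacity}\label{sec:memory}

Subsection~\ref{subsec:construction} constructs the networks needed for the lower bound. Subsection~\ref{subsec:erm} uses them to show that no single network size makes empirical risk minimization optimal.

\subsection{The memorizing network}\label{subsec:construction}

\begin{proposition}[Memory capacity]\label{prop:memory}
There is an integer $C_*\ge1$, depending only on $d,k_0,a_0$ and $a_1$, with the following properties.
\begin{enumerate}
\item[(i)] For $N\ge2$ and $0\le j<N$, the bump $\varphi_{N,j}$ belongs to $\Sigma_m$ with $m=C_*\lceil\log N\rceil$.
\item[(ii)] Let $M\ge2$ be a power of two and $N=M^6$. For all integers $1\le B\le e^M$ and $0\le q<B$, and every $\omega\in\{0,1\}^N$,
\[
\sum_{j=0}^{N-1}\omega_j\,\varphi_{BN,\,qN+j}\ \in\ \Sigma_{C_*M}.
\]
\end{enumerate}
\end{proposition}

The lower bound uses only $B=1$; larger $B$ is needed in Subsection~\ref{subsec:erm}.

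\begin{proof}
We describe each network as a program. A \emph{register} is one channel of a hidden state, so it is a nonnegative function on $\T^d$. One layer can create new registers of the form
\[
\rho\Big(\sum_iw_iv_i+\sum_iK_i*v_i+b\Big)
\]
from the current registers $v_i$. The same layer can keep any of the $v_i$, because $\rho(v_i)=v_i$, and discard the others. The kernel $K_i\equiv1$ produces the constant $\int v_i$. Applying $\chi$ to such an expression takes two layers. A program with $L$ layers that never holds more than $w$ registers is an FNO of depth $L$ and width $w$, after padding with zero channels.

\paragraph{Step 1: the scalar feature.}
Let $e(x)=\cos(2\pi k_0\cdot x)$. Then $(e*u)(x)=\operatorname{Re}\big(\widehat u(k_0)e^{2\pi ik_0\cdot x}\big)$. Hence $\int|e*u|$ equals $\frac2\pi|\widehat u(k_0)|$ if $k_0\ne0$, and $|\widehat u(0)|$ if $k_0=0$. The first layer creates $\rho(e*u)$ and $\rho(-e*u)$, whose sum is $|e*u|$. Two more layers create the constant register $t=t(u)$.

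Since $|z|=\rho(z)+\rho(-z)$, two further layers create \eqref{eq:bump}, with parameters $O(N)$. This proves (i).

For (ii), replace $t$ by $\chi(Bt-q)$. This uses two layers and parameters at most $e^M$, and it turns $\varphi_{N,j}$ into $\varphi_{BN,qN+j}$. It remains to compute $\sum_j\omega_j\rho(1-4|Nt-j-\frac12|)$ from a constant register $t\in[0,1]$.

\paragraph{Step 2: the address.}
Write $M=2^s$, so that $N=2^{6s}$. Let $T(z)=2z-4\rho(z-\frac12)$ be the tent map on $[0,1]$. In $O(s)$ layers, compute the iterates $T^\nu(t)$ for $\nu\le6s+1$ and the registers
\[
h:=\rho\big(2T^{6s+1}(t)-1\big),\qquad
\beta_\nu:=\chi\big(4N(T^\nu(t)-\tfrac12)\big),\quad 0\le\nu<6s .
\]
On the cell $[j/N,(j+1)/N]$ we have $T^{6s+1}(t)=1-2|Nt-j-\frac12|$. Therefore $h=\rho(1-4|Nt-j-\frac12|)$ on that cell.

The last two layers of the program will return $\min\{h,Z\}=\rho(h-\rho(h-Z))$, for a register $Z\ge0$ constructed below. If $h=0$, the output is $0$ whatever $Z$ is. Since $h\le1$, it suffices to show that $Z=\omega_j$ when $t$ lies in the middle half of cell $j$. We assume this position of $t$ from now on.

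For $\nu<6s$, the function $T^\nu-\frac12$ is affine on the cell, has slope $\pm2^\nu$, and has no zero in its interior. Its modulus at $t$ is thus at least $1/(4N)$. Hence $\beta_\nu\in\{0,1\}$ records on which side of $\frac12$ the iterate $T^\nu(t)$ lies. Because $T$ maps each half of $[0,1]$ bijectively onto $[0,1]$, these words are in bijection with the cells.

Split the word into six groups of $s$ bits and identify $\{0,1\}^s$ with $[M]$. The cell then has an address $(i_1,\dots,i_6)\in[M]^6$, and we write $\omega_j=\omega(i_1,\dots,i_6)$. The Hamming distance from a group of bits to a fixed word is an affine function of the bits. Applying $\rho$ to one minus this distance, a single layer creates the $6M$ constant registers
\[
g^r_i=\begin{cases}1,&i=i_r,\\0,&i\ne i_r,\end{cases}\qquad r\in[6],\ i\in[M].
\]

\paragraph{Step 3: reading one Fourier multiplier.}
For $(k,i,i',\ell)\in[M]^4$, store $M^2$ bits in the number
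\[
\theta(k,i,i',\ell):=2\sum_{r=1}^M\sum_{\nu=1}^M\omega(k,i,i',\ell,r,\nu)\,3^{-(r-1)M-\nu}\in[0,1].
\]
Let $\kappa=\max\{\lceil M^{1/d}\rceil,|k_0|_\infty\}$. Choose $M$ distinct frequencies $\lambda_1,\dots,\lambda_M\in[\kappa]^d$, and put $e_k(x)=\cos(2\pi\lambda_k\cdot x)$. Then $e_k*\mathbf 1=0$, $e_k*e_k=e_k/2$, and $e_k*e_{k'}=0$ for $k\ne k'$. Using the $e_k$ as biases, create
\[
y:=\sum_{k=1}^M\rho(e_k+2g^1_k-1)=1+e_{i_1},\qquad
y_i:=\rho(y+2g^2_i-2)=g^2_i\,y,\quad i\in[M].
\]
Now run $M$ layers, indexed by $\ell\in[M]$. Layer $\ell$ creates, for each $i'\in[M]$,
\[
z_{i',\ell}:=\rho\Big(\sum_{i=1}^MK^{\ell}_{i'i}*y_i+g^3_{i'}+g^4_\ell-2\Big),
\qquad K^\ell_{i'i}:=2\sum_{k=1}^M\theta(k,i,i',\ell)\,e_k .
\]
The sum of convolutions equals $\theta(i_1,i_2,i',\ell)\,e_{i_1}$, which is at most $1$. Hence $z_{i',\ell}=0$ unless $(i',\ell)=(i_3,i_4)$, and in that case it equals $\theta(i_1,i_2,i_3,i_4)\rho(e_{i_1})$.

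In the layer after their creation, the $z_{i',\ell}$ are added to an accumulator and discarded. Since $\int\rho(e_{i_1})=1/\pi$, multiplying the integral of the final accumulator by $\pi$ gives the constant register
\[
\vartheta^{1}:=\theta(i_1,i_2,i_3,i_4).
\]

\paragraph{Step 4: a table of digits.}
Create $X_0(x):=(1+\cos2\pi x_1)/2$ from a bias. In $O(M)$ layers, compute
\[
D_\nu:=\chi(9X_{\nu-1}-4),\qquad X_\nu:=\rho(3X_{\nu-1}-2D_\nu),\qquad\nu\in[M],
\]
and keep $X_0,D_1,\dots,D_M$. Put $\delta:=3^{-M-1}$. We claim that for every $\vartheta=2\sum_{\nu\ge1}\eta_\nu3^{-\nu}$ with $\eta_\nu\in\{0,1\}$,
\begin{equation}\label{eq:table}
|X_0(x)-\vartheta|\le\delta\quad\Longrightarrow\quad D_\nu(x)=\eta_\nu\ \text{ for all }\nu\in[M].
\end{equation}
Let $\vartheta_0=\vartheta$ and $\vartheta_\nu=3\vartheta_{\nu-1}-2\eta_\nu\ge0$. Then $\vartheta_{\nu-1}\le1/3$ if $\eta_\nu=0$, and $\vartheta_{\nu-1}\ge2/3$ if $\eta_\nu=1$. Suppose that $|X_{\nu-1}(x)-\vartheta_{\nu-1}|\le3^{\nu-1}\delta$, which is at most $1/9$. Then $X_{\nu-1}(x)\le4/9$ in the first case and $X_{\nu-1}(x)\ge5/9$ in the second, so $D_\nu(x)=\eta_\nu$. Since $\rho$ is $1$-Lipschitz, also $|X_\nu(x)-\vartheta_\nu|\le3^\nu\delta$. Induction proves \eqref{eq:table}.

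\paragraph{Step 5: decoding by integration.}
Run $M$ rounds. Round $r$ starts from a constant register $\vartheta^r$ whose ternary digits are those of $\vartheta^1$ from position $(r-1)M+1$ onward. Its first $M$ digits are therefore $2\eta_1,\dots,2\eta_M$, where $\eta_\nu=\omega(i_1,\dots,i_4,r,\nu)$. Create the spike
\[
S:=\rho\big(1-|X_0-\vartheta^r|/\delta\big).
\]
The function $X_0$ attains the value $\vartheta^r$ and is $\pi$-Lipschitz in $x_1$. So $S\ge1/2$ on a set of measure at least $\delta/\pi$, and $\int S\ge\delta/7$.

By \eqref{eq:table}, $D_\nu=\eta_\nu$ wherever $S>0$. As $S$ and $D_\nu$ take values in $[0,1]$, we get $\rho(S+D_\nu-1)=\eta_\nu S$ everywhere. Consequently,
\[
\eta_\nu=\chi\Big(\frac7\delta\int\rho(S+D_\nu-1)\Big),\qquad\nu\in[M].
\]
These $M$ bits are computed exactly and in parallel, in a bounded number of layers. The round ends by creating
\[
\vartheta^{r+1}:=\rho\Big(3^M\vartheta^r-2\sum_{\nu=1}^M3^{M-\nu}\eta_\nu\Big)
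\]
and adding $\sum_\nu\rho(\eta_\nu+g^5_r+g^6_\nu-2)$ to an accumulator $Z$, which starts at zero. Only the term with $(r,\nu)=(i_5,i_6)$ can be nonzero. After the last round, $Z=\omega(i_1,\dots,i_6)=\omega_j$, as required.

\paragraph{Step 6: size.}
The program has $O(M)$ layers and holds $O(M)$ registers at a time. Its cutoff satisfies $\kappa^d\le2^dM+|k_0|_\infty^d$. The Fourier coefficients of the kernels in Step~3 lie in $[0,1]$, and every other parameter is $O(e^M+M^6+3^M)$. The network therefore belongs to $\Sigma_{C_*M}$ for a suitable $C_*$.
\end{proof}

\subsection{Suboptimality of a single network size}\label{subsec:erm}

A small class $\Sigma_m$ cannot approximate every target. A large one contains a bounded network that fits the target $0$ perfectly on the data and is still far from it. The next result shows that these two failures cover every $m$. Thus, however $m$ is chosen as a function of $n$, some empirical risk minimizer over $\Sigma_m$ misses the rate of Theorem~\ref{thm:exact} by a power of $n$.

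\begin{proposition}[Empirical risk minimization]\label{prop:erm}
Let Assumption~\ref{ass:mu} hold, let $n$ be sufficiently large, and put $m_n:=n^{1/(2\alpha+6)}$.
\begin{enumerate}
\item[(i)] If $m\le m_n$, there is $G\in\mcA^\alpha$ with $\inf_{\Psi\in\Sigma_m}\|G-\Psi\|_2\gtrsim m_n^{-\alpha}$.
\item[(ii)] If $m>m_n$, then for any $u_1,\dots,u_n\in\mcU$ there is $\Psi\in\Sigma_m$ with $\|\Psi\|_\infty\le1$, $\Psi(u_i)=0$ for all $i$, and $\|\Psi\|_2\gtrsim m_n^{-\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider the family \eqref{eq:cube} with $M\ge m$. By the Varshamov--Gilbert bound \cite[Lemma~2.9]{Tsybakov}, there are at least $2^{N/8}$ words $\omega$ with pairwise Hamming distance at least $N/8$. By \eqref{eq:mass}, the corresponding $G_\omega$ are at mutual $L^2$ distance at least $5\eta$, where $\eta:=\frac{\tau}{5}\sqrt{c_0/128}$.

Suppose that each of them is at distance less than $\eta$ from $\Sigma_m$. Then every $\eta$-net of $\Sigma_m$ has at least $2^{N/8}$ elements. Lemma~\ref{lem:entropy} gives
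\[
M^6\lesssim m^4(m^2+\log M)\lesssim m^4M^2 .
\]
This fails when $M$ is a power of two between $Cm$ and $2Cm$, with $C$ large. For that $M$, some $G_\omega$ is at distance at least $\eta\gtrsim m^{-\alpha}\ge m_n^{-\alpha}$ from $\Sigma_m$.

(ii) Let $M$ be the largest power of two with $C_*M\le m_n$. Put $N=M^6$ and $B=\lceil2n/N\rceil$. For large $n$ we have $M\ge2$ and $B\le3n/N\le e^M$. One of the intervals $[q/B,(q+1)/B)$ contains at most $n/B\le N/2$ of the numbers $t(u_i)$. Hence at least $N/2$ of the bumps $\varphi_{BN,qN+j}$, $0\le j<N$, vanish at every $u_i$. Their sum $\Psi$ belongs to $\Sigma_m$ by Proposition~\ref{prop:memory}(ii). Finally, \eqref{eq:mass} gives
\[
\|\Psi\|_2^2\ \ge\ \frac{c_0}{32B}\ \gtrsim\ \frac{m_n^6}{n}\ =\ m_n^{-2\alpha}.\qedhere
\]
\end{proof}

\appendix

\section{Auxiliary materials}\label{app:aux}

Here we prove the two lemmas on which Proposition~\ref{prop:upper} relies.

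\subsection{Entropy}\label{app:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
There are at most $m^3$ admissible triples $(L,w,\kappa)$. Fix one of them. Since $(2\kappa+1)^d\le3^dm$, the network has at most $Cm^4$ parameters.

Let $A$ be one of the $L+2$ affine maps in \eqref{eq:fno}, and suppose that its parameters have modulus at most $\beta$. A $w\times w$ matrix with such entries has norm at most $m\beta$. By Parseval's identity, the convolution also has norm at most $m\beta$, and the bias has $L^2$ norm at most $3^{d/2}m\beta$. With $\Gamma:=2\cdot3^dm$, the linear part of $A$ therefore has norm at most $\Gamma\beta$, and
\[
\|Av\|\le\Gamma\beta\,(1+\|v\|).
\]
Put $\Lambda:=1+\Gamma e^m$ and $R:=\max_{u\in\mcU}\|u\|_H$, and write $v_{-1}=u$ and $v_{L+1}=\Psi(u)$. By induction, $1+\|v_\ell\|\le\Lambda^{\ell+1}(1+R)$.

Now take two admissible parameter vectors that differ by at most $\eta$ in each entry. Let $\Delta_\ell$ be the distance between the corresponding states, so that $\Delta_{-1}=0$. Since $\rho$ is $1$-Lipschitz,
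\[
\Delta_\ell\le\Lambda\Delta_{\ell-1}+\Gamma\eta\,(1+\|v_{\ell-1}\|)\le\Lambda\Delta_{\ell-1}+\eta\Lambda^{\ell+1}(1+R).
\]
Hence $\Delta_{L+1}\le(L+2)\Lambda^{L+2}(1+R)\eta\le e^{Cm^2}\eta$. Take $\eta=\eps e^{-Cm^2}$, and cover the range of each parameter by at most $(Ce^m/\eta)^2$ sets of diameter $\eta$. Choosing one admissible parameter vector in each product set that contains one proves the first claim.

For the second claim, take $m=\lceil(8/\eps)^{1/\alpha}\rceil$ and an $(\eps/4)$-net of $\Sigma_m$. Since $m^{-\alpha}\le\eps/8$, the balls of radius $\eps/2$ around its elements cover $\mcA^\alpha$. Choose one member of $\mcA^\alpha$ in each ball that meets it. This gives an $\eps$-net. Because $\log(4/\eps)\le\alpha\log m$, its log-cardinality is $\lesssim m^6\lesssim\eps^{-6/\alpha}$.
\end{proof}

\subsection{One-sided discretization}\label{app:disc}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
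Let $\mu_n$ be the empirical measure of the inputs. Put $\eps_j:=A2^{-\gamma j}$ for $j\ge0$, where $A:=2\max\{1,(2C_1)^\gamma\}$. Then $\mcF$ is covered by at most $\exp(2^{j-1})$ balls of radius $\eps_j/2$. This follows from the hypothesis if $\eps_j\le2$, and otherwise one ball centered at zero suffices.

Taking pairs of centers, we obtain a set $\mcN_j$ of at most $\exp(2^j)$ continuous real functions on $\mcU$ with the following property. Every function
\[
f(u)=\|G(u)-G'(u)\|_H,\qquad G,G'\in\mcF,
\]
is uniformly within $\eps_j$ of some $g\in\mcN_j$.

For any Borel set $E$,
\[
\E\,e^{-n\mu_n(E)}=\big(1-(1-e^{-1})\mu(E)\big)^n\le e^{-n\mu(E)/2}.
\]
With $E_{j,g}:=\{g>2\eps_j\}$, the random variable
\[
V:=\sum_{j\ge0}e^{-2^{j+1}}\sum_{g\in\mcN_j}\exp\Big(\frac n2\,\mu(E_{j,g})-n\mu_n(E_{j,g})\Big)
\]
therefore satisfies $\E V\le\sum_{j\ge0}e^{-2^j}<1$. By Markov's inequality, $\zeta:=\max\{\log V,0\}$ has the required tail bound. Each term of the sum is at most $V$, so
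\[
\mu(E_{j,g})\le2\mu_n(E_{j,g})+\frac{2^{j+2}+2\zeta}{n}\qquad\text{for all }j\text{ and }g\in\mcN_j .
\]
If $\sup|f-g|\le\eps_j$, then $\{f>3\eps_j\}\subset E_{j,g}\subset\{f>\eps_j\}$. Thus, for every $f$ as above and every $j$,
\begin{equation}\label{eq:level}
\mu(f>3\eps_j)\le2\mu_n(f>\eps_j)+\frac{2^{j+2}+2\zeta}{n}.
\end{equation}

Let $J=\lfloor\log_2n\rfloor$. Since $f\le2\le3\eps_0$, we have the pointwise bounds
\[
f^p\le(3\eps_J)^p+(3\cdot2^\gamma)^p\sum_{j=1}^J\eps_j^p\,\mathbb I\{f>3\eps_j\},
\qquad
\sum_{j=1}^J\eps_j^p\,\mathbb I\{f>\eps_j\}\le\frac{f^p}{1-2^{-\gamma p}},
\]
where $\mathbb I$ denotes an indicator. Integrate the first bound against $\mu$, insert \eqref{eq:level}, and then use the second bound under $\mu_n$. This gives
\[
\int f^p\,d\mu\ \le\ C\bigg(\int f^p\,d\mu_n+\eps_J^p+\frac{1+\zeta}{n}\sum_{j=1}^J2^j\eps_j^p\bigg).
\]
Finally, $\eps_J^p\le2^{J+1}\eps_J^p/n$ and $2^j\eps_j^p=A^p2^{j(1-\gamma p)}$, which proves the lemma.
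\end{proof}

\end{document}
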